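\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Nodd}{N_{\mathrm{odd}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}

\title{Topological designs modulo two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider non-isotopic simple closed curves on a closed surface of genus $g$, any two of which are disjoint or
intersect an odd number of times. Malestein, Rivin and Theran bounded the number of such curves by an exponential
in $g$, and suggested that this might be nearly tight. We show that there are $O(g^3)$ curves, however large the
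intersection numbers are, and $O(g^2\log(gk))$ if the intersection numbers are at most $k$. The second bound is
optimal up to the logarithm.

Both follow from a bound on the size of any system of curves in terms of the rank of a matrix that vanishes on its
intersecting pairs. This also gives an analogue of the Frankl--Wilson theorem for curves.
\end{abstract}

\section{Introduction}

A recurring lesson of the theory of set systems is that congruence conditions on intersections force a family to be
small. Berlekamp's Oddtown theorem \cite{B69} and the Frankl--Wilson theorem \cite{FW81} are the standard examples.
This paper concerns the same phenomenon for curves on an oriented surface.

A \emph{system} is a collection of essential simple closed curves, no two of them isotopic. We write
$i(\gamma,\delta)$ for the geometric intersection number. A system is a \emph{$k$-system} if $i(\gamma,\delta)\le k$
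for all its pairs, and we call it \emph{odd} if each $i(\gamma,\delta)$ is zero or odd. Every $1$-system is odd.

\begin{question}\label{q:odd}
How many curves can an odd system on a closed surface of genus $g$ have?
\end{question}

Let $N(k,g)$ and $\Nodd(k,g)$ be the largest sizes of a $k$-system and of an odd $k$-system in genus $g$. The study
of $N(k,g)$ began with Juvan, Malni\v{c} and Mohar \cite{JMM96}, and the case $k=1$ is a problem of Farb and
Leininger. The results closest to ours are these:
\begin{itemize}
\item Malestein, Rivin and Theran \cite{MRT14} proved $g^2+\frac52 g\le N(1,g)\le (g-1)(2^{2g}-1)$ for $g\ge4$.
\item The upper bound on $N(1,g)$ was lowered to $O(g^3)$ by Przytycki \cite{P15}, to $O(g^3/\log^2 g)$ by Aougab,
Biringer and Gaster \cite{ABG19}, to $O(g^2\log g)$ by Greene \cite{G19}, and to $O(g^2)$ by Aougab and Gaster
\cite{AG25}.
\item Greene \cite{G18} proved $c_k\,g^{k+1}\le N(k,g)\le C_k\,g^{k+1}\log g$.
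\end{itemize}

Question \ref{q:odd} comes from \cite[Section 1.1]{MRT14}. The authors observe there that their exponential bound
uses only parity, so that it applies to odd $k$-systems. They consider it plausible that it is nearly tight for large
$k$, and conclude that progress on $N(1,g)$ needs a method that tells one intersection from an odd number. The later
bounds all do rely on the number of intersections being small. To our knowledge, no subexponential bound on
$\Nodd(k,g)$ that is uniform in $k$ was known. (Colouring the curve graph \cite{GGV18} gives another exponential
one.)

\subsection{Results and techniques}

It turns out that parity alone accounts for nearly all of the quadratic bound.

\begin{theorem}\label{thm:main}
For all $g\ge2$ and $k\ge1$,
\[
\Nodd(k,g)\le 60g^2\bigl(1+\ln(3gk)\bigr)
\qquad\text{and}\qquad
\Nodd(k,g)\le 3(4g^2-1)(4g+3).
\]
\end{theorem}

The second bound does not involve $k$, so odd systems have polynomial size. The first, together with the lower
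bound from \cite{MRT14}, gives
\[
\Nodd(k,g)=g^{2+o(1)}\qquad\text{whenever }\ k\le \exp\bigl(g^{o(1)}\bigr).
\]
In particular, for fixed $k$, forbidding even intersection numbers lowers the growth exponent from $k+1$ to $2$.
For $k=1$ we recover Greene's bound, with a proof that does not use Przytycki's theorem on arcs.

We do not determine the exact order of $\Nodd(k,g)$. A logarithm remains for fixed $k\ge3$, and a factor of $g$
for unrestricted $k$. For $k=1$ the bound of \cite{AG25} has a better order of growth than ours.

\paragraph{Curves meeting a fixed curve}
Here the factor $\log g$ disappears, and we get the right order for each fixed $k$.

\begin{theorem}\label{thm:degree}
In an odd $k$-system on a closed surface of genus $g\ge2$, each curve intersects at most $24g^2(1+\ln k)$ others.
\end{theorem}

\paragraph{A rank bound}
Homology enters the proofs only by supplying a matrix. Let $X$ be a finite system. A symmetric matrix $B$ over a
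field, with rows and columns indexed by $X$, \emph{fits} $X$ if its diagonal entries are non-zero and
$B(\gamma,\delta)=0$ whenever $i(\gamma,\delta)>0$. Such matrices were used by Haemers \cite{H79} to bound the
Shannon capacity of a graph. They obviously bound the number of pairwise intersecting curves in $X$. Our main
technical result is that they bound the size of $X$ itself.

\begin{theorem}\label{thm:rank}
Let $S$ be a compact, connected, oriented surface with $\chi(S)=-h<0$. Let $X$ be a finite system on $S$, fitted by
a matrix of rank at most $r$. Then
\[
|X|\le 3(h+1)\,r(2r+1).
\]
If $X$ is a $k$-system with $k\ge1$, then also
\[
|X|\le \tfrac32h+15\,h\,r\left(1+\ln\left(\tfrac32hk\right)\right).
\]
\end{theorem}

For the proof we write the curves as words in a trivalent graph, and measure a word by the rank of $B$ on the curves
that contain it. Where a word can be continued in two ways, the total rank grows by at most the rank of one block of
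$B$. Because the surface orders the strands from left to right, the blocks belonging to one fork of the graph can be
placed along the diagonal of a block triangular matrix, whose rank is at most $r$.

Several ingredients have earlier sources. Counting words through those with two continuations is standard in
combinatorics on words \cite{C97}, as are triangular matrices in extremal set theory \cite{BF}. Charging a curve to
a place where it parts from a neighbour is in the spirit of Przytycki's nibs \cite{P15}. We cut along a maximal
multicurve in the system as in \cite{P15,G19,AG25}, and we lose a logarithm by summing over scales as in \cite{G19}.

\paragraph{Surfaces with boundary}
Boundary components do not increase the rank, so they cost only a linear term.

\begin{theorem}\label{thm:boundary}
Let $S$ have genus $g$ and $n$ boundary components, with $h=2g-2+n>0$. An odd system on $S$ has at most
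$3(h+1)(2g+1)(4g+3)$ curves, and an odd $k$-system has $O\bigl(h(g+1)\log(2hk)\bigr)$ curves.
\end{theorem}

\paragraph{Other congruence conditions}
Write $\langle\gamma,\delta\rangle$ for the algebraic intersection number. Its square does not depend on
orientations. As in \cite{FW81}, the next bound depends on how many values are allowed and not on what they are.

\begin{theorem}\label{thm:fw}
Let $\Lambda$ be a set of $s$ non-zero elements of a field, and let $X$ be a system on a closed surface of genus
$g\ge2$. Suppose that the image of $\langle\gamma,\delta\rangle^2$ in the field lies in $\Lambda$ whenever
$\gamma,\delta\in X$ and $i(\gamma,\delta)>0$. Then $|X|=O_s(g^{4s+1})$. If $X$ is a $k$-system, then
$|X|=O_s\bigl(g^{2s+1}\log(gk)\bigr)$.
\end{theorem}

For example, for every prime $p$, any system of more than $C_p\,g^{2p-1}$ curves contains two that intersect and
have algebraic intersection number divisible by $p$.

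\paragraph{Few even intersections}
Tur\'an's theorem, used as in \cite{MRT14}, lets us tolerate exceptions.

\begin{theorem}\label{thm:turan}
Let $X$ be a finite $k$-system on a closed surface of genus $g\ge2$. Join two of its curves if their intersection
number is positive and even, and let $D$ be the average degree of this graph. Then $|X|$ is at most $D+1$ times
either bound of Theorem \ref{thm:main}.
\end{theorem}

\section{Curves as words}\label{sec:words}

We use standard facts about curves and arcs from \cite{FM12}. In particular, every finite system has representatives
in minimal position, meaning that each pair $\gamma\ne\delta$ meets in exactly $i(\gamma,\delta)$ points.

\subsection{The setting}\label{sec:setting}

Let $F$ be a compact, connected, oriented surface with non-empty boundary and $\chi(F)<0$. Any family of disjoint,
pairwise non-isotopic, essential arcs in $F$ extends to a maximal one. A maximal family has
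\[
E=3|\chi(F)|
\]
arcs and cuts $F$ into hexagons. Fix such a family. Its dual graph $G\subset F$ is trivalent, has $E$ edges, and is a
deformation retract of $F$.

A \emph{word} is a finite directed edge path in $G$ that has at least one edge and never backtracks. A word $w$ can
be prolonged by one edge in two ways, to the left and to the right; we call the results $wL$ and $wR$. Likewise, a
path running through $w$ enters it either from the left or from the right. Sides are always those seen when
travelling along $w$, so reversing $w$ exchanges them. A \emph{suffix} of $w$ is a word that is a final segment of
$w$.

We also fix the following data:
\begin{itemize}
\item a finite set $Y$ of non-contractible simple closed curves in $F$, no two homotopic as unoriented curves;
\item a symmetric matrix $B$ indexed by $Y$, of rank at most $r$, with non-zero diagonal entries, such that
$B(\gamma,\delta)=0$ whenever $\gamma\ne\delta$ and $\gamma\cap\delta\neq\emptyset$.
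\end{itemize}

With either orientation, a curve of $Y$ is homotopic to a unique closed edge path without backtracking, its
\emph{cyclic word}. Repeating the cyclic word gives a bi-infinite periodic path. A non-contractible simple closed
curve in $F$ is not a proper power, and no non-trivial element of a free group is conjugate to its inverse. So the
cyclic word is a minimal period, and no two of these $2|Y|$ paths are shifts of one another.

A curve \emph{contains} $w$ if $w$ occurs in one of its two paths. Let $Y(w)$ be the set of curves of $Y$ that
contain $w$. Then
\[
Y(w)=Y(wL)\cup Y(wR),
\]
where the union need not be disjoint.

\subsection{Crossings and periods}

We need two classical facts. The first is the easy half of the usual description of intersections by linked words
\cite{CL87}.

\begin{lemma}\label{lem:cross}
Let $u$ be a word and $\gamma,\delta\in Y$. Suppose that a path of $\gamma$ enters $u$ from the left and leaves it to
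the right, and that a path of $\delta$ enters $u$ from the right and leaves it to the left. Then
$B(\gamma,\delta)=0$.
\end{lemma}

\begin{proof}
The universal cover of $F$ is a thickened planar tree. Lift the two paths so that they run through the same lift of
$u$. Their four ends lie in the four branches of the tree attached to this lift, and the ends of one path separate
those of the other. The corresponding lifts of $\gamma$ and $\delta$ are therefore distinct and intersect. Distinct
lifts of a simple curve are disjoint, so $\gamma\neq\delta$ and $\gamma\cap\delta\ne\emptyset$.
\end{proof}

\begin{lemma}[Fine and Wilf \cite{FW65}]\label{lem:period}
Two infinite sequences with periods $p$ and $q$ that agree in their first $p+q-1$ terms are equal.
\end{lemma}

In particular, the words contained in two distinct curves of $Y$ have bounded length.

\section{Two rank inequalities}

For $U,V\subset Y$, let $B[U,V]$ be the submatrix with rows $U$ and columns $V$. To each word $w$ we attach the
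numbers
\[
\beta(w)=\rk B[Y(w),Y(w)],\qquad \rho(w)=\rk B[Y(wL),Y(wR)].
\]
Empty matrices have rank zero. Since the diagonal of $B$ is non-zero, $\beta(w)\ge1$ whenever some curve contains
$w$.

\subsection{One word}

\begin{lemma}\label{lem:split}
Every word $w$ satisfies $\beta(wL)+\beta(wR)\le\beta(w)+\rho(w)$.
\end{lemma}

\begin{proof}
Put $U=Y(wL)$ and $V=Y(wR)$. The matrix
\[
\begin{pmatrix}B[U,U]&B[U,V]\\ B[V,U]&B[V,V]\end{pmatrix}
\]
is obtained from $B[Y(w),Y(w)]$ by reordering and repeating rows and columns, so it has rank $\beta(w)$. Replacing
its upper right block by zero changes the rank by at most $\rho(w)$. The result is block triangular, so its rank is
at least $\beta(wL)+\beta(wR)$.
\end{proof}

\subsection{Many words}

The next proposition is the only place where we use that $G$ lies in a surface, apart from one more appeal to Lemma
\ref{lem:cross} in Section \ref{sec:any}. Call a set of words \emph{suffix-free} if none of them is a proper suffix
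of another.

\begin{prop}\label{prop:ladder}
If $\cW$ is a finite suffix-free set of words, then
\[
\sum_{w\in\cW}\rho(w)\le 2Er .
\]
\end{prop}

\begin{proof}
There are $2E$ directed edges. It is enough to show that the sum is at most $r$ when all words of $\cW$ end with the
same directed edge.

Let $w\ne w'$ be in $\cW$, and let $u$ be their longest common suffix. It is a proper suffix of both, so $w$ and $w'$
enter $u$ from opposite sides. Write $w<w'$ if $w$ is the one entering from the left. This is a lexicographic order
on the words read backwards, so we can list $\cW$ as $w_1<\dots<w_t$.

Suppose that $a<b$, that $\gamma\in Y(w_aR)$ and that $\delta\in Y(w_bL)$. Let $u$ be the longest common suffix of
$w_a$ and $w_b$. Then $\gamma$ enters $u$ from the left and leaves to the right, while $\delta$ enters from the right
and leaves to the left. By Lemma \ref{lem:cross},
\[
B[Y(w_bL),Y(w_aR)]=0\qquad\text{for }a<b.
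\]
Consider the $t\times t$ block matrix whose block in position $(b,a)$ is $B[Y(w_bL),Y(w_aR)]$. It is block
triangular, and its diagonal blocks have ranks $\rho(w_1),\dots,\rho(w_t)$. So its rank is at least
$\sum_a\rho(w_a)$. It is also obtained from $B$ by selecting and repeating rows and columns, so its rank is at most
$r$.
\end{proof}

\section{Any number of intersections}\label{sec:any}

In this section we bound $|Y|$ with no assumption on how often the curves meet. Each curve is charged to the longest
stretch along which it follows a curve paired with it by $B$.

\begin{prop}\label{prop:cubic}
In the setting of Section \ref{sec:setting}, $|Y|\le Er(2r+1)$.
\end{prop}

\begin{proof}
Call $\gamma$ a \emph{partner} of $\delta$ if $\gamma\ne\delta$ and $B(\gamma,\delta)\ne0$. A set of curves, no two
of which are partners, indexes a non-singular diagonal submatrix of $B$. Such a set has at most $r$ elements.

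Consider first the curves that have no word in common with any partner. Those that run over a given edge of $G$ are
pairwise not partners. Hence there are at most $Er$ curves of this kind.

Let $\delta$ be any other curve. By Lemma \ref{lem:period} we can choose a longest word $w_\delta$ that is contained
both in $\delta$ and in some partner $\gamma$ of $\delta$. Fix an occurrence of $w_\delta$ in a path of each curve.
By maximality, the two paths enter $w_\delta$ from opposite sides and leave it on opposite sides. Since
$B(\gamma,\delta)\ne0$, Lemma \ref{lem:cross} shows that $\delta$ enters and leaves on the same side. After reversing
$w_\delta$ if necessary, this side is the right. Thus
\[
\delta\in Y(w_\delta R),\qquad \gamma\in Y(w_\delta L),\qquad \rho(w_\delta)\ge1 .
\]

Let $\cW$ consist of those words $w_\delta$ that are not proper suffixes of any $w_{\delta'}$. It is suffix-free, so
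$|\cW|\le 2Er$ by Proposition \ref{prop:ladder}. Every $w_\delta$ is a suffix of some word in $\cW$.

Now fix $w\in\cW$, and suppose that $\delta\ne\delta'$ are curves for which $w_\delta$ and $w_{\delta'}$ are both
suffixes of $w$. We may assume that $w_\delta$ is a suffix of $w_{\delta'}$. Since $\delta'$ contains $w_{\delta'}R$,
it contains $w_\delta R$. So does $\delta$. This common word is longer than $w_\delta$, so $\delta'$ is not a partner
of $\delta$. Therefore each $w\in\cW$ accounts for at most $r$ curves, and $|Y|\le Er+2Er^2$.
\end{proof}

\subsection{Proof of the first bound in Theorem \ref{thm:rank}}

Put $X$ in minimal position, and let $F$ be $S$ with a small open disc removed away from the curves. Then
$E=3(h+1)$. Two distinct curves meet only if their intersection number is positive, so $Y=X$ and the fitting matrix
satisfy the assumptions of Section \ref{sec:setting}. Apply Proposition \ref{prop:cubic}. \qed

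\section{At most $k$ intersections}

\subsection{Total length}

Return to the setting of Section \ref{sec:setting}, and declare some of the edges of $G$ to be \emph{marked}. Let
$\ell(\gamma)$ be the number of marked edges in the cyclic word of $\gamma$, counted with multiplicity. Assume that
$\ell(\gamma)\ge1$ for every $\gamma\in Y$.

\begin{lemma}\label{lem:length}
For every integer $m\ge1$,
\[
\sum_{\gamma\in Y,\ \ell(\gamma)\le m}\ell(\gamma)\le 2Erm .
\]
\end{lemma}

\begin{proof}
Discarding curves does not increase the rank of $B$, so assume that $\ell(\gamma)\le m$ for all $\gamma\in Y$.

For $n\ge1$, let $\cA_n$ be the set of words that are contained in some curve of $Y$, begin with a marked edge, and
have exactly $n$ marked edges. This set is finite, because each cyclic word has a marked edge. It is suffix-free,
because a word of $\cA_n$ loses a marked edge when we pass to a proper suffix. Let $\cM_n\subset\cA_n$ consist of the
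words that also end with a marked edge, and put
\[
P(n)=\sum_{w\in\cM_n}\beta(w).
\]
We estimate $P(2m)$ in two ways.

\emph{Upper estimate.} As $w$ ranges over $\cA_n$, the words $wL$ and $wR$ list each element of
$(\cA_n\setminus\cM_n)\cup\cM_{n+1}$ exactly once. The other words listed lie in no curve and have $\beta=0$. Summing
Lemma \ref{lem:split} over $\cA_n$ therefore gives
\[
\sum_{w\in\cA_n\setminus\cM_n}\beta(w)+P(n+1)\ \le\ \sum_{w\in\cA_n}\beta(w)+\sum_{w\in\cA_n}\rho(w).
\]
Cancelling and applying Proposition \ref{prop:ladder}, we get $P(n+1)\le P(n)+2Er$. The words of $\cM_1$ are single
directed edges, so $P(1)\le2Er$. Hence $P(2m)\le4Erm$.

\emph{Lower estimate.} Cut each path of each curve just before every marked edge. A path of $\gamma$ becomes a
sequence of pieces with period $\ell(\gamma)\le m$. There are $2\sum_\gamma\ell(\gamma)$ ways to choose a curve, an
orientation, and an occurrence of a marked edge in the cyclic word. Reading forward from these starting points gives
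distinct infinite sequences of pieces, by Section \ref{sec:setting}. By Lemma \ref{lem:period}, any two of them differ
within their first $2m-1$ pieces. These pieces, followed by the next marked edge, form a word of $\cM_{2m}$ from which
they can be recovered. So $|\cM_{2m}|\ge2\sum_\gamma\ell(\gamma)$. Each word of $\cM_{2m}$ has $\beta\ge1$, so
$P(2m)\ge2\sum_\gamma\ell(\gamma)$.

Comparing the two estimates proves the lemma.
\end{proof}

\begin{lemma}\label{lem:harmonic}
If $1\le\ell(\gamma)\le M$ for all $\gamma\in Y$, where $M$ is an integer, then $|Y|\le 2Er(1+\ln M)$.
\end{lemma}

\begin{proof}
Let $\sigma(m)$ be the sum in Lemma \ref{lem:length}, with $\sigma(0)=0$. Summation by parts gives
\[
|Y|=\sum_{m=1}^{M}\frac{\sigma(m)-\sigma(m-1)}{m}
=\frac{\sigma(M)}{M}+\sum_{m=1}^{M-1}\frac{\sigma(m)}{m(m+1)}
\le 2Er\sum_{m=1}^{M}\frac1m ,
\]
and the last sum is at most $1+\ln M$.
\end{proof}

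\subsection{Curves meeting a multicurve}

To apply this, we take the marked edges from curves of the system itself.

\begin{prop}\label{prop:multi}
Let $S$, $X$ and $r$ be as in Theorem \ref{thm:rank}, with $X$ a $k$-system. Let $C\subset X$ consist of $m\ge1$
pairwise disjoint curves. Then at most
\[
6(h+m)\,r\,\bigl(1+\ln(mk)\bigr)
\]
curves $\gamma\in X$ have $i(\gamma,c)>0$ for some $c\in C$.
\end{prop}

\begin{proof}
Put $X$ in minimal position, and let $Y\subset X\setminus C$ be the set of curves to be counted. For each $c\in C$,
remove a small open disc centred at a point of $c$ and missing all other curves of $X$. The resulting surface $F$ has
$E=3(h+m)$.

The curves of $C$ become disjoint arcs in $F$. These arcs are essential because the curves were, and no two are
isotopic because they end on different boundary components. Extend them to a maximal family of arcs, let $G$ be the
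dual graph, and mark the $m$ edges dual to the arcs from $C$. The set $Y$, with the fitting matrix restricted to it,
satisfies the assumptions of Section \ref{sec:setting}.

The cyclic word of $\gamma\in Y$ is found by recording the arcs that $\gamma$ crosses and then cancelling backtracks.
So $\ell(\gamma)\le mk$. If $\ell(\gamma)$ were zero, $\gamma$ would be homotopic into the unmarked edges, which miss
every curve of $C$. This would contradict $i(\gamma,c)>0$. Hence Lemma \ref{lem:harmonic} applies with $M=mk$.
\end{proof}

\subsection{Proof of the second bound in Theorem \ref{thm:rank}}

Assume that $X$ is not empty, and choose a maximal set $C\subset X$ of pairwise disjoint curves. If $S$ has genus $g$
and $n$ boundary components, then $m=|C|\le 3g-3+n\le\frac32h$. Every other curve of $X$ has positive intersection
number with a curve of $C$. By Proposition \ref{prop:multi},
\[
|X|\le m+6(h+m)r\bigl(1+\ln(mk)\bigr)\le\tfrac32h+15\,h\,r\left(1+\ln\left(\tfrac32hk\right)\right).
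\tag*{$\qed$}
\]

\section{Matrices from homology}

It remains to produce fitting matrices of small rank. A bound for all finite subsystems is a bound for the whole
system, so we may assume throughout that $X$ is finite.

\begin{lemma}\label{lem:odd}
An odd system on a surface of genus $g$, with any number of boundary components, is fitted by a matrix of rank at
most $2g+1$.
\end{lemma}

\begin{proof}
Work over $\Z/2\Z$, and put $B(\gamma,\delta)=1+\langle\gamma,\delta\rangle$. This matrix is symmetric, and its
diagonal entries are $1$. If $i(\gamma,\delta)>0$, then $i(\gamma,\delta)$ is odd, hence so is
$\langle\gamma,\delta\rangle$, and $B(\gamma,\delta)=0$. The all-ones matrix has rank $1$, and the intersection form
on $H_1(S;\Z/2\Z)$ has rank $2g$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main}, \ref{thm:degree} and \ref{thm:boundary}}

Theorem \ref{thm:boundary} is Theorem \ref{thm:rank} with $r=2g+1$. On a closed surface $h=2g-2$, and the two bounds
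of Theorem \ref{thm:rank} become
\[
3(2g-1)(2g+1)(4g+3)=3(4g^2-1)(4g+3)
\]
and
\[
3g-3+30(g-1)(2g+1)\bigl(1+\ln((3g-3)k)\bigr)\le 60g^2\bigl(1+\ln(3gk)\bigr).
\]
This proves Theorem \ref{thm:main}. Proposition \ref{prop:multi} with $m=1$ bounds the number of curves meeting a
given one by $6(2g-1)(2g+1)(1+\ln k)$, which proves Theorem \ref{thm:degree}. \qed

\subsection{Proof of Theorem \ref{thm:fw}}

Orient the curves arbitrarily, and put
\[
B(\gamma,\delta)=\prod_{\lambda\in\Lambda}\bigl(\lambda-\langle\gamma,\delta\rangle^2\bigr).
\]
This matrix is symmetric, its diagonal entries equal $\prod_\lambda\lambda\neq0$, and it vanishes on intersecting
pairs. Each column is a polynomial of degree at most $2s$ in the $2g$ coordinates of the homology class of $\gamma$.
So $\rk B\le\binom{2g+2s}{2s}=O_s(g^{2s})$, and Theorem \ref{thm:rank} gives both bounds.

For the example after the theorem, with $p$ odd, take $\Lambda$ to be the $(p-1)/2$ non-zero squares modulo $p$. The
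case $p=2$ is Theorem \ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:turan}}

By Tur\'an's theorem \cite{T41}, a graph on $|X|$ vertices with average degree $D$ has an independent set of size at
least $|X|/(D+1)$. An independent set in our graph is an odd $k$-system, so Theorem \ref{thm:main} applies to it.
\qed

\section{Sharpness}

Known constructions of $1$-systems show that the bounds involving $k$ cannot be improved by much.
\begin{itemize}
\item For $g\ge4$ there is a $1$-system with at least $g^2+\frac52g$ curves \cite[Theorem 1.1]{MRT14}. So the first
bound of Theorem \ref{thm:main} is within a factor $O(\log(gk))$ of the truth.
\item There are $1$-systems of $\Omega(g^2)$ curves in which one curve meets all the others \cite[Section 2]{G18}.
So Theorem \ref{thm:degree} has the right order for every fixed $k$.
\item For $g\ge2$ there is a $1$-system with $(2g+1)(n+1)$ curves on a surface of genus $g$ with $n$ boundary
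components \cite[Theorem 1.2]{MRT14}. For $n\ge2g$ this is at least $hr/2$, where $r=2g+1$. So the second bound of
Theorem \ref{thm:rank} has the right dependence on both $h$ and $r$, up to the logarithm.
\end{itemize}

By Lemma \ref{lem:length}, only $O(Er)$ curves can have $\ell(\gamma)$ between $m/2$ and $m$, whatever $m$ is. An odd
system with many more than $g^2$ curves would therefore need curves of many different scales, for every choice of
marked edges that meets them all. We do not know whether this can happen.

\begin{question}
Does every odd system on a closed surface of genus $g$ have $O(g^2)$ curves?
\end{question}

\begin{thebibliography}{99}
\small

\bibitem{ABG19} T. Aougab, I. Biringer and J. Gaster, Packing curves on surfaces with few intersections,
\emph{Int. Math. Res. Not.} (2019); arXiv:1610.06514.

\bibitem{AG25} T. Aougab and J. Gaster, From arcs to curves: quadratic growth of 1-systems, arXiv:2508.05555.

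\bibitem{BF} L. Babai and P. Frankl, \emph{Linear Algebra Methods in Combinatorics}, lecture notes, University of
Chicago, 1992.

\bibitem{B69} E. R. Berlekamp, On subsets with intersections of even cardinality, \emph{Canad. Math. Bull.} 12
(1969), 471--474.

\bibitem{C97} J. Cassaigne, Complexit\'e et facteurs sp\'eciaux, \emph{Bull. Belg. Math. Soc.} 4 (1997), 67--88.

\bibitem{CL87} M. Cohen and M. Lustig, Paths of geodesics and geometric intersection numbers I, in
\emph{Combinatorial Group Theory and Topology}, Ann. of Math. Stud. 111, Princeton, 1987, 479--500.

\bibitem{FM12} B. Farb and D. Margalit, \emph{A Primer on Mapping Class Groups}, Princeton, 2012.

\bibitem{FW65} N. J. Fine and H. S. Wilf, Uniqueness theorems for periodic functions, \emph{Proc. Amer. Math. Soc.}
16 (1965), 109--114.

\bibitem{FW81} P. Frankl and R. M. Wilson, Intersection theorems with geometric consequences, \emph{Combinatorica}
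1 (1981), 357--368.

\bibitem{GGV18} J. Gaster, J. E. Greene and N. G. Vlamis, Coloring curves on surfaces, \emph{Forum Math. Sigma} 6
(2018); arXiv:1608.01589.

\bibitem{G19} J. E. Greene, On loops intersecting at most once, \emph{Geom. Funct. Anal.} 29 (2019);
arXiv:1807.05658.

\bibitem{G18} J. E. Greene, On curves intersecting at most once, II, arXiv:1811.01413.

\bibitem{H79} W. Haemers, On some problems of Lov\'asz concerning the Shannon capacity of a graph, \emph{IEEE Trans.
Inform. Theory} 25 (1979), 231--232.

\bibitem{JMM96} M. Juvan, A. Malni\v{c} and B. Mohar, Systems of curves on surfaces, \emph{J. Combin. Theory Ser. B}
68 (1996), 7--22.

\bibitem{MRT14} J. Malestein, I. Rivin and L. Theran, Topological designs, \emph{Geom. Dedicata} 168 (2014),
221--233; arXiv:1008.3710.

\bibitem{P15} P. Przytycki, Arcs intersecting at most once, \emph{Geom. Funct. Anal.} 25 (2015), 658--670.

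\bibitem{T41} P. Tur\'an, On an extremal problem in graph theory (in Hungarian), \emph{Mat. Fiz. Lapok} 48 (1941),
436--452.

\end{thebibliography}

\end{document}
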